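\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\cF{\mathcal{F}}
\newcommand\lin{\operatorname{in}}
\newcommand\lout{\operatorname{out}}

\begin{document}
\title{An edge-Erd\H{o}s-P\'osa theorem for long directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every directed graph has $k$ edge-disjoint directed cycles of length at least $\ell$, or a set of at most $f(k,\ell)$ edges meeting all such cycles. The function $f$ is polynomial in $k$, $\ell$, and the bound in the directed grid theorem. This settles a problem raised by Heinlein and Ulmer, and carries a theorem of Bruhn, Heinlein, and Joos [Combinatorica 2019] over to directed graphs. We deduce that the directed cycles with lengths in a set $L$ have the edge-Erd\H{o}s-P\'osa property exactly when $L$ is finite or cofinite. We also establish the property for long directed paths between two given vertices.
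\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Erd\H{o}s and P\'osa~\cite{EP}, an undirected graph without $k$ vertex-disjoint cycles becomes a forest after the deletion of $\mathcal{O}(k\log k)$ vertices. More generally, a class of graphs has the \emph{Erd\H{o}s-P\'osa property} if, in every graph without $k$ vertex-disjoint subgraphs from the class, all such subgraphs are met by a number of vertices bounded in terms of $k$. The \emph{edge-Erd\H{o}s-P\'osa property} is defined in the same way, with edges in place of vertices. One of the most studied examples is the class of \emph{long} cycles, that is, cycles of length at least a given integer $\ell$; see~\cite{BBR,FH,MNSW} for the vertex version.

The edge version is more delicate, and it fails for several classes for which the vertex version holds~\cite{BHJ2}. For long cycles it was proved by Bruhn, Heinlein, and Joos. Cames van Batenburg, Joret, and Ulmer~\cite{CJU} later obtained the bound $\mathcal{O}(k\ell\log(k\ell))$.

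\begin{theorem}[Bruhn, Heinlein, and Joos~\cite{BHJ}]\label{thm:BHJ}
Every undirected graph has $k$ edge-disjoint cycles of length at least $\ell$, or a set of $\mathcal{O}(k^2\log k+k\ell)$ edges meeting all such cycles.
\end{theorem}

In directed graphs, the Erd\H{o}s-P\'osa property of directed cycles is Younger's conjecture, proved by Reed, Robertson, Seymour, and Thomas~\cite{RRST}. Havet and Maia~\cite{HM} conjectured the same for long directed cycles, and Kawarabayashi and Kreutzer~\cite{KK} derived this from their directed grid theorem; see also Amiri et al.~\cite{AKKW}. Under parity constraints only relaxed packings are possible. Kawarabayashi, Kreutzer, Kwon, and Xie~\cite{KKKX} obtained a half-integral theorem for directed odd cycles, and Gorsky et al.~\cite{GKKW} a quarter-integral theorem for directed even cycles.

For unconstrained directed cycles, the edge version follows from the vertex version by passing to the directed line graph. Heinlein and Ulmer~\cite{HU} raised the case of long directed cycles and pointed out that this reduction breaks down there, since a long cycle of the line graph may come from a union of short cycles. To our knowledge, the problem has remained open. Our main result solves it.

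\begin{theorem}\label{thm:main}
There is a function $f$ such that, for all integers $k\ge1$ and $\ell\ge2$, every directed graph has $k$ edge-disjoint directed cycles of length at least $\ell$, or a set of at most $f(k,\ell)$ edges meeting all directed cycles of length at least $\ell$.
\end{theorem}

The proof gives
\[
f(k,\ell)=3200\,k^2(k+\ell^3)\,f_{grid}(\max\{k,\ell\}),
\]
where $f_{grid}$ is the function of the directed grid theorem (Theorem~\ref{thm:grid}). Hatzel et al.~\cite{HKMM} showed that $f_{grid}$ can be taken elementary, and a recent preprint of Campos et al.~\cite{CILNS} gives a polynomial bound. With the latter, $f$ is a polynomial in $k$ and $\ell$.

Theorem~\ref{thm:main} lets us determine all length constraints for which the edge version holds.

\begin{theorem}\label{thm:lengths}
Let $L\subseteq\{2,3,\ldots\}$. The directed cycles with length in $L$ have the edge-Erd\H{o}s-P\'osa property if and only if $L$ is finite or cofinite.
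\end{theorem}

We also treat long paths. For undirected graphs, the edge-Erd\H{o}s-P\'osa property of long paths with prescribed ends is due to Heinlein and Ulmer~\cite{HU2}.

\begin{theorem}\label{thm:paths}
There is a function $h(k,\ell)=(k\ell)^{\mathcal{O}(\ell^2)}$ such that every directed graph with distinct vertices $s$ and $t$ has $k$ edge-disjoint directed paths from $s$ to $t$ of length at least $\ell$, or a set of at most $h(k,\ell)$ edges meeting all such paths.
\end{theorem}

\medskip
Here is an outline of the proof of Theorem~\ref{thm:main}.

We build on an idea that is central to~\cite{KKKX}. There the parity of a walk is recorded in a two-layer cover of the graph, and Menger's theorem in the cover yields either a small hitting set or many odd walks that overlap very little. Length cannot be recorded in this way, because a long walk need not contain a long path. Our main task is to find a substitute for parity that a cover with few layers can record, and that survives when a walk is shortened to a path.

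Using the directed grid theorem, we first reduce to the case in which one vertex lies on all long cycles. We split this vertex into a source $s$ and a sink $t$, and greedily remove the paths from $s$ to $t$ whose length is between $\ell$ and $3\ell^3$. What remains is a \emph{gapped network}: a directed graph with distinct vertices $s$ and $t$ such that
\begin{itemize}
\item no edge enters $s$ and no edge leaves $t$,
\item there is no directed cycle of length at least $\ell$, and
\item no directed path from $s$ to $t$ has length in the interval $[\ell,3\ell^3]$.
\end{itemize}
In Section~\ref{sec:wild} we label the edges that enter or leave the strong components of a gapped network. A path from $s$ to $t$ turns out to be long exactly when it enters some strong component with one label and leaves it with another. After the labels are split into two classes, such a change can be recorded in a cover with three layers. This leads to the following counterpart of the lemma on odd walks in~\cite{KKKX}.

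\begin{lemma}\label{lem:cover}
For every positive integer $n$, a gapped network has either
\begin{enumerate}
\item a family of $n$ long directed paths from $s$ to $t$ such that no edge lies in more than four of them, or
\item a set of fewer than $12n$ edges meeting all long directed paths from $s$ to $t$.
\end{enumerate}
\end{lemma}

For odd cycles the overlap cannot be removed, but here it can, as we show in Section~\ref{sec:main}. If many of the paths change their label in the same strong component, one more application of Menger's theorem suffices. Otherwise, we keep an initial segment of each of some paths and reroute the rest. If a rerouted walk lost its change of label, it would have to run back past its initial segment, and this would create a long cycle.

Theorems~\ref{thm:lengths} and~\ref{thm:paths} are proved in Sections~\ref{sec:lengths} and~\ref{sec:paths}.

\section{Preliminaries}\label{sec:prelim}

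Directed graphs are finite and loopless, and they may have parallel edges. From now on, all walks, paths, and cycles are directed. An edge from $u$ to $v$ has \emph{tail} $u$ and \emph{head} $v$. A \emph{$(u,v)$-walk} or \emph{$(u,v)$-path} starts at $u$ and ends at $v$. The \emph{length} $\abs{W}$ of a walk $W$ is its number of edges, counted with repetitions. Given an integer $\ell\ge2$, a path or a cycle is \emph{long} if its length is at least $\ell$, and \emph{short} otherwise.

\subsection{Packings and hitting sets}

A family of walks has \emph{congestion at most $c$} if no edge lies in more than $c$ of its members.

\begin{theorem}[Menger~\cite{Menger}]
For distinct vertices $s$ and $t$ of a directed graph, there are $k$ edge-disjoint $(s,t)$-paths, or there is a set of fewer than $k$ edges meeting all $(s,t)$-paths.
\end{theorem}

The next lemma is the edge version of an observation in~\cite{KKKX}.

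\begin{lemma}\label{lem:relink}
Let $R_1,\ldots,R_{ck}$ be paths that end at a vertex $t$ and have congestion at most $c$. Then there are a set $K$ of $k$ indices and edge-disjoint paths $(R'_j:j\in K)$ in $R_1\cup\cdots\cup R_{ck}$ such that $R'_j$ goes from the first vertex of $R_j$ to $t$.
\end{lemma}
\begin{proof}
Add to the union a new vertex $r$ and, for each $j$, a new edge from $r$ to the first vertex of $R_j$. A set of fewer than $k$ edges meets fewer than $ck$ of the extended paths. Hence Menger's theorem gives $k$ edge-disjoint $(r,t)$-paths, and we delete their first edges.
\end{proof}

It is known that a hitting set of vertices can be handled one vertex at a time; see for instance~\cite{BH}.

\begin{lemma}\label{lem:onevertex}
Let $\cF$ be a family of subgraphs of a directed graph $G$, and let $Z\subseteq V(G)$ meet all members of $\cF$. Suppose that whenever $G'$ is a subgraph of $G$ and some $z\in Z$ lies in all members of $\cF$ contained in $G'$, these members are met by a set of at most $b$ edges. Then some set of at most $b\abs{Z}$ edges meets all members of $\cF$.
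\end{lemma}
\begin{proof}
Let $Z=\{z_1,\ldots,z_m\}$ and $G_i=G-\{z_{i+1},\ldots,z_m\}$. We construct sets $Y_i$ of at most $bi$ edges such that $G_i-Y_i$ contains no member of $\cF$, starting with $Y_0=\emptyset$. Every member contained in $G_i-Y_{i-1}$ uses $z_i$, so $Y_i$ can be obtained by adding at most $b$ edges to $Y_{i-1}$.
\end{proof}

\subsection{Havens and cylindrical grids}

A \emph{haven of order $w+1$} in a directed graph $G$ assigns to every set $X$ of at most $w$ vertices a strong component $\beta(X)$ of $G-X$, such that $\beta(Y)\subseteq\beta(X)$ whenever $X\subseteq Y$. Such a haven forces directed tree-width at least $w$~\cite{JRST}.

\begin{theorem}[Kawarabayashi and Kreutzer~\cite{KK}]\label{thm:grid}
There is a function $f_{grid}:\mathbb{N}\to\mathbb{N}$ such that every directed graph of directed tree-width at least $f_{grid}(r)$ has the cylindrical grid of order $r$ as a butterfly minor.
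\end{theorem}

We need only one consequence of this conclusion. The cylindrical grid of order $r$ has $r$ vertex-disjoint cycles of length at least $r$, and undoing a butterfly contraction keeps cycles disjoint without shortening them. So a directed graph with a haven of order $f_{grid}(r)+1$ has $r$ vertex-disjoint cycles of length at least $r$. This gives the vertex version of Theorem~\ref{thm:main}, as in~\cite{KK,AKKW}. We include the argument to fix the bound.

\begin{lemma}\label{lem:vertex}
Let $w=f_{grid}(\max\{k,\ell\})$. If a directed graph $G$ has no $k$ vertex-disjoint long cycles, then some set of at most $2kw$ vertices meets all its long cycles.
\end{lemma}
\begin{proof}
Let $\nu<k$ be the maximum number of vertex-disjoint long cycles in $G$. We may assume that $\nu\ge1$, and we show by induction on $\nu$ that $(2\nu-1)w$ vertices suffice.

If $G-X$ had exactly one strong component containing a long cycle for every set $X$ of at most $w$ vertices, then these components would form a haven of order $w+1$, which is impossible. So for some such $X$, the number $m$ of these components is not $1$. If $m=0$, we take $X$. If $m\ge2$, let $\nu_1,\ldots,\nu_m$ be the corresponding packing numbers. They are positive and sum to at most $\nu$. By induction, $w+\sum_i(2\nu_i-1)w\le(2\nu-1)w$ vertices suffice.
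\end{proof}

\section{Lemmas on wild walks}\label{sec:wild}

This section is devoted to the proof of Lemma~\ref{lem:cover}. We begin with a bound on path lengths, of a kind also used by G\"oke, Marx, and Mnich~\cite{GMM}.

\begin{lemma}\label{lem:return}
In a directed graph without long cycles, let $P$ be a $(u,v)$-path and let $Q$ be a $(v,u)$-walk. Then $\abs{P}\le(\ell-1)\abs{Q}$.
\end{lemma}
\begin{proof}
Decompose the closed walk $PQ$ into cycles. As $P$ is a path, each of these cycles uses a step of $Q$. So there are at most $\abs{Q}$ cycles, each of length at most $\ell-1$.
\end{proof}

For the rest of this section, let $G$ be a gapped network with source $s$ and sink $t$. The strong components of $G$ other than $\{s\}$ and $\{t\}$ are \emph{inner components}. An edge whose ends are in different strong components is a \emph{link}.

Consider a walk $W$ starting at $s$, and let $e_0,\ldots,e_m$ be its links in order. Between $e_{i-1}$ and $e_i$ the walk stays in one inner component, to which it never returns. The subwalk from $e_{i-1}$ to $e_i$, including both links, is the \emph{passage} of $W$ through this component. Its \emph{entry} is $e_{i-1}$ and its \emph{exit} is $e_i$. The exit is the only edge of $W$ leaving the component. Consequently, if $W$ ends at $t$, then every $(s,t)$-path made of edges of $W$ has the same links as $W$.

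For a link $e$ entering an inner component and a link $f$ leaving the same component, write $e\sim f$ if some short $(s,t)$-path contains both. A passage with entry $e$ and exit $f$ is \emph{tame} if $e\sim f$, and \emph{wild} otherwise. A walk starting at $s$ is \emph{wild} if it has a wild passage. We record three facts.
\begin{enumerate}
\item[(W1)] Every $(s,t)$-path made of edges of a wild $(s,t)$-walk is long.
\item[(W2)] All passages of an $(s,t)$-walk of length at most $3\ell^3$ are tame.
\item[(W3)] If $e\sim f$, then there is a path of length at most $(\ell-1)^2$ from the tail of $f$ to the head of $e$.
\end{enumerate}
Indeed, (W1) holds because the path has the same links as the walk. Fact (W2) follows from (W1) and the gap in the path lengths. For (W3), a path exists by strong connectivity, and Lemma~\ref{lem:return} bounds its length, since there is a path of length at most $\ell-1$ in the opposite direction.

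\begin{lemma}\label{lem:wild}
Let $P$ be an $(s,t)$-path in $G$.
\begin{enumerate}[(i)]
\item Every tame passage of $P$ is a subpath of a short $(s,t)$-path.
\item If $P$ is long, then it is wild, and the entry of its first wild passage is among its first $\ell$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $eQf$ be a tame passage of $P$ through a component $C$, where $Q$ is a path in $C$. By (W3) and Lemma~\ref{lem:return}, we have $\abs{Q}\le(\ell-1)^3$. Take a short $(s,t)$-path containing $e$ and $f$, and replace its part in $C$ by $Q$. The result is an $(s,t)$-path of length at most $3\ell^3$, so it is short.

(ii) Let $e_0,\ldots,e_m$ be the links of $P$, and let $P_i$ be the initial subpath of $P$ ending with $e_i$. As $P_m=P$, it suffices to show that $\abs{P_i}<\ell$ whenever the first $i$ passages are tame. We have $\abs{P_0}=1$. For $i\ge1$, let $S$ be a short $(s,t)$-path containing the $i$-th passage, as given by (i). Follow $P_{i-1}$ and then the part of $S$ after $e_{i-1}$. This is a path, because $e_{i-1}$ is a link. By induction its length is less than $2\ell$, so it is short. It contains $P_i$, and hence $\abs{P_i}<\ell$.
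\end{proof}

Next we show that tameness can be read off from labels.

\begin{lemma}\label{lem:labels}
One can assign a label $\lin(e)$ to every link $e$ entering an inner component, and a label $\lout(f)$ to every link $f$ leaving an inner component, such that a passage with entry $e$ and exit $f$ is tame if and only if $\lin(e)=\lout(f)$.
\end{lemma}
\begin{proof}
Fix an inner component, and regard $\sim$ as a bipartite graph between the links entering it and the links leaving it. Suppose that $e\sim f$, $e'\sim f$, and $e'\sim f'$. Follow a short $(s,t)$-path containing $e$ and $f$ up to the tail of $f$. Go to the head of $e'$ by the path given by (W3), and continue to $t$ along a short $(s,t)$-path containing $e'$ and $f'$. This walk has length at most $2\ell+\ell^2\le3\ell^3$, and it has a passage with entry $e$ and exit $f'$. So $e\sim f'$ by (W2).

It follows that each connected component of the bipartite graph is complete bipartite or a single vertex. We use these connected components as the labels.
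\end{proof}

We can now prove Lemma~\ref{lem:cover}. The number of labels is unbounded, and we deal with this by a rounding argument modelled on that of Chekuri and Madan~\cite{CM} for directed multiway cuts.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Give nonnegative weights to the long $(s,t)$-paths, such that the paths through any edge have total weight at most $1$ and the total weight $\tau^*$ is maximum. By linear programming duality, there are costs $x(e)\ge0$ on the edges that sum to $\tau^*$, such that every long $(s,t)$-path has cost at least $1$. By (W1), every wild $(s,t)$-walk has cost at least $1$ as well.

\smallskip
\emph{Case 1: $\tau^*<4n$.} For a vertex $v$, we define the following numbers, where the minimum of the empty set is $\infty$.
\begin{itemize}
\item Let $a(v)$ be the minimum cost of an $(s,v)$-walk.
\item If $v$ is in an inner component $C$ and $\lambda$ is a label, let $b_\lambda(v)$ be the minimum cost of an $(s,v)$-walk that enters $C$ by a link $e$ with $\lin(e)\ne\lambda$.
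\item Let $c(v)$ be the minimum cost of a wild $(s,v)$-walk.
\end{itemize}
We have $b_\lambda(v)=a(v)$ for all labels $\lambda$ except possibly one, namely the label with which a fixed cheapest $(s,v)$-walk enters $C$. So the set $\Phi(v)$ of all these numbers has at most three elements.

Choose $\theta\in[0,1)$ uniformly at random. Let $Y$ consist of the edges $e$ such that $\varphi\le\theta<\varphi+x(e)$ for some $\varphi\in\Phi(u)$, where $u$ is the tail of $e$. The expected size of $Y$ is at most $3\tau^*<12n$. So it remains to show that $Y$ meets every long $(s,t)$-path $P$, whatever the value of $\theta$.

By Lemma~\ref{lem:wild}, $P$ has a wild passage through some component $C$, say with entry $e$ and exit $f$. Put $\lambda=\lout(f)$. For a vertex $v$ of $P$, let $\varphi(v)$ be $a(v)$, $b_\lambda(v)$, or $c(v)$, according as $v$ comes before $C$, lies in $C$, or comes after $C$. Then $\varphi(s)=0$ and $\varphi(t)\ge1$. Moreover, every edge $g$ of $P$ from $u$ to $v$ satisfies
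\[
\varphi(v)\le\varphi(u)+x(g),
\]
as we see by appending $g$ to a walk that attains $\varphi(u)$. For $g=e$ this uses $\lin(e)\ne\lambda$. For $g=f$ it uses that $f$ completes a wild passage of any walk that entered $C$ with a label other than $\lambda$. Therefore, if $u$ is the last vertex of $P$ with $\varphi(u)\le\theta$, then the edge of $P$ leaving $u$ is in $Y$.

\smallskip
\emph{Case 2: $\tau^*\ge4n$.} Colour the labels red or blue, independently and uniformly at random. Call a passage \emph{red-blue} if the label of its entry is red and the label of its exit is blue. Every red-blue passage is wild. By Lemmas~\ref{lem:wild} and~\ref{lem:labels}, each long $(s,t)$-path has a red-blue passage with probability at least $1/4$. Fix a colouring for which the paths with a red-blue passage have total weight at least $n$.

We build a directed graph $D$ with three vertices $v_0,v_1,v_2$ for each vertex $v$ of $G$. Each edge $g$ of $G$ from $u$ to $v$ has the following copies in $D$:
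\begin{itemize}
\item $(u_0,v_0)$ and $(u_2,v_2)$;
\item $(u_1,v_1)$, if $g$ is not a link;
\item $(u_0,v_1)$, if $g$ is a link entering an inner component and $\lin(g)$ is red;
\item $(u_1,v_2)$, if $g$ is a link leaving an inner component and $\lout(g)$ is blue.
\end{itemize}
No edge has more than four copies. An $(s_0,t_2)$-path of $D$ projects to an $(s,t)$-walk of $G$ with a red-blue passage, and every $(s,t)$-path of $G$ with a red-blue passage lifts to an $(s_0,t_2)$-path of $D$.

The lifted paths have total weight at least $n$, and those through any one edge of $D$ have total weight at most $1$. So they cannot all be met by fewer than $n$ edges, and Menger's theorem gives $n$ edge-disjoint $(s_0,t_2)$-paths in $D$. Their projections are wild $(s,t)$-walks with congestion at most four. By (W1), each of them contains a long $(s,t)$-path.
\end{proof}

\section{An edge-Erd\H{o}s-P\'osa theorem for long cycles}\label{sec:main}

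We first turn the paths of Lemma~\ref{lem:cover} into edge-disjoint ones, and then deduce Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:disjoint}
Let $n=4k(12\ell^3+32k)$. If a gapped network has long $(s,t)$-paths $P_1,\ldots,P_n$ with congestion at most four, then it has $k$ edge-disjoint long $(s,t)$-paths.
\end{proposition}
\begin{proof}
Suppose first that at least $16k$ of the paths have a wild passage through the same inner component $C$. By averaging over all colourings of the labels, we find a colouring for which $4k$ of these passages are red-blue. Let $U$ be the union of the corresponding $4k$ paths. No vertex comes before $C$ on one of them and after $C$ on another, since such a vertex would belong to $C$. Hence every $(s,t)$-path in $U$ passes through $C$, entering with a red label and leaving with a blue label. So every $(s,t)$-path in $U$ is wild and therefore long, and Lemma~\ref{lem:relink} completes this case.

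We may now assume that, for every inner component, fewer than $16k$ of the paths have a wild passage through it. Let $C_j$ be the component of the first wild passage of $P_j$. Since $\abs{P_j}>3\ell^3$, we can split $P_j$ into its initial subpath $I_j$ of length $2\ell^3$ and the remaining subpath $R_j$.

For $i\ne j$, say that $i$ \emph{disturbs} $j$ if $P_i$ contains an edge of $I_j$ or has a wild passage through $C_j$. Each index is disturbed by at most $6\ell^3+16k-1$ others. So the undirected graph in which two indices are adjacent if one disturbs the other has average degree at most $12\ell^3+32k-2$. By Tur\'an's theorem, it has an independent set $J$ of size $4k$.

Let $U=\bigcup_{j\in J}R_j$. The paths $I_j$ with $j\in J$ are edge-disjoint from each other and from $U$. By Lemma~\ref{lem:relink}, there are a set $K\subseteq J$ of size $k$ and edge-disjoint paths $(R'_j:j\in K)$ in $U$, where $R'_j$ goes from the last vertex of $I_j$ to $t$. The $k$ walks $W_j=I_jR'_j$ are edge-disjoint. By (W1), it suffices to show that each of them is wild.

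Suppose that $W_j$ is not wild, and put $C=C_j$. By Lemma~\ref{lem:wild}(ii), the entry $e$ of $P_j$ into $C$ is among the first $\ell$ edges of $I_j$. The path $I_j$ ends in $C$, as otherwise it would contain the whole wild passage of $P_j$. Let $u_0u_1\cdots u_q$ be the part of $I_j$ in $C$. Then
\[
q\ge2\ell^3-\ell\ge\ell^3+\ell.
\]
Let $f$ be the exit of $W_j$ from $C$, so that $e\sim f$. Let $B$ be the $(u_q,u_0)$-walk that follows $R'_j$ to the tail of $f$, and then goes to $u_0$ by a path given by (W3).

\begin{claim}\label{claim:avoid}
If $p<q$ and $u_p$ lies on $B$, then $p\le\ell^3$.
\end{claim}
\begin{proof}[Proof of the claim]
By Lemma~\ref{lem:return}, it is enough to find a $(u_p,u_0)$-walk of length at most $\ell^2$. If $u_p$ lies on the path given by (W3), we take the rest of that path.

Otherwise, $u_p$ is a vertex of $U$. It is not on $R_j$, because $P_j$ is a path and $p<q$. So it lies on $P_i$ for some $i\in J\setminus\{j\}$. As $i$ does not disturb $j$, the passage of $P_i$ through $C$ is tame. By Lemma~\ref{lem:wild}(i), $u_p$ lies on a short $(s,t)$-path $S$. Let $f'$ be the exit of $S$ from $C$.

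Following $I_j$ to $u_p$ and then $S$ to $t$ gives a walk of length at most $2\ell^3+\ell\le3\ell^3$. So $e\sim f'$ by (W2). We can therefore go from $u_p$ to the tail of $f'$ along $S$, and from there to $u_0$ by (W3). This takes at most $(\ell-1)+(\ell-1)^2\le\ell^2$ steps.
\end{proof}

By Claim~\ref{claim:avoid}, the walk $B$ followed by $u_0u_1\cdots u_{\ell^3}$ avoids the internal vertices of the path $u_{\ell^3}\cdots u_q$. This walk contains a $(u_q,u_{\ell^3})$-path. The two paths together form a cycle of length more than $q-\ell^3\ge\ell$, which is impossible in a gapped network.
\end{proof}

\begin{proposition}\label{prop:rooted}
Let $G$ be a directed graph with a vertex $z$ that lies on all long cycles. Then $G$ has $k$ edge-disjoint long cycles, or a set of at most $1600k(k+\ell^3)$ edges meeting all long cycles.
\end{proposition}
\begin{proof}
Assume that there are no $k$ edge-disjoint long cycles. Replace $z$ by a vertex $s$ that takes over its outgoing edges and a vertex $t$ that takes over its incoming edges. The new graph has no long cycle, and its long $(s,t)$-paths have the same edge sets as the long cycles of $G$.

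Take a maximal family of edge-disjoint $(s,t)$-paths with lengths in $[\ell,3\ell^3]$, and delete their edges. The family has fewer than $k$ members, so at most $3k\ell^3$ edges are deleted, and what remains is a gapped network. Apply Lemma~\ref{lem:cover} to it with $n=4k(12\ell^3+32k)$. Proposition~\ref{prop:disjoint} rules out the first outcome. So all long cycles of $G$ are met by at most
\[
3k\ell^3+12n=579k\ell^3+1536k^2
\]
edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a directed graph without $k$ edge-disjoint long cycles. Then $G$ has no $k$ vertex-disjoint long cycles either. By Lemma~\ref{lem:vertex}, some set $Z$ of at most $2kf_{grid}(\max\{k,\ell\})$ vertices meets all long cycles. By Proposition~\ref{prop:rooted}, the family of long cycles satisfies the hypothesis of Lemma~\ref{lem:onevertex} with $b=1600k(k+\ell^3)$. Hence all long cycles are met by at most $3200k^2(k+\ell^3)f_{grid}(\max\{k,\ell\})$ edges.
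\end{proof}

\section{Other sets of lengths}\label{sec:lengths}

The negative half of Theorem~\ref{thm:lengths} adapts the cylindrical example given for odd cycles in~\cite{KKKX}. For negative results on general length sets in undirected graphs, see Gorsky, Hendrey, and Huynh~\cite{GHH}.

\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
Call a cycle an \emph{$L$-cycle} if its length is in $L$. If $L$ is finite, then the edges of a maximal family of edge-disjoint $L$-cycles form a suitable hitting set. If $L$ is cofinite, then it is the union of a finite set and $\{\ell,\ell+1,\ldots\}$ for some $\ell$, and we combine the finite case with Theorem~\ref{thm:main}.

Now suppose that both $L$ and its complement are infinite, and let $n$ be a positive integer. We construct a directed graph that has no two edge-disjoint $L$-cycles, but in which at least $n$ edges are needed to meet all $L$-cycles.

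Let $H$ have as vertices the pairs $(i,j)\in\mathbb{Z}_{4n}\times\{0,\ldots,2n\}$ with $i\equiv j\pmod 2$. Its edges go from $(i,j)$ to $(i+1,j-1)$ and to $(i+1,j+1)$, whenever these are vertices. The natural drawing of $H$ on a cylinder has no crossings, and a simple closed curve winds around a cylinder at most once. So every cycle of $H$ has exactly one vertex $(i,\gamma(i))$ for each $i\in\mathbb{Z}_{4n}$, and we identify the cycle with the function $\gamma$.

If $\gamma$ and $\gamma'$ are vertex-disjoint cycles, then $\gamma(i)-\gamma'(i)$ is even and nonzero, and it changes by at most $2$ in each step. Its sign is therefore constant, and one of the two functions is positive everywhere. Thus any two cycles that take the value $0$ share a vertex.

Choose $N\notin L$ with $N\ge8n$, and choose $N'\in L$ with $N'>N$. Obtain $G$ from $H$ by replacing each vertex $(i,j)$ with a path, whose first vertex receives the incoming edges and whose last vertex receives the outgoing edges. The length of this path is $1$, increased by $N-8n$ if $i=0$, and further increased by $N'-N$ if $j=0$. The cycles of $G$ correspond to those of $H$, and a cycle that takes the value $0$ exactly $m$ times has length $N+m(N'-N)$ in $G$. Every $L$-cycle has $m\ge1$, so any two $L$-cycles of $G$ share an edge.

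For each of the $2n$ even elements $r\in\mathbb{Z}_{4n}$, let $\gamma_r(i)$ be the cyclic distance between $i$ and $r$. This cycle has $m=1$, so it is an $L$-cycle of $G$. A vertex $(i,j)$ lies on $\gamma_r$ only if $r=i\pm j$. Hence no edge of $G$ lies on more than two of these $2n$ cycles, and at least $n$ edges are needed to meet them all.
\end{proof}

The graph $G$ above is planar and has maximum degree three, and the last count also applies to its vertices. Together with Lemma~\ref{lem:vertex}, this shows that Theorem~\ref{thm:lengths} holds for the vertex version too.

\section{Long paths}\label{sec:paths}

In Theorem~\ref{thm:paths} the graph may contain long cycles, so Lemma~\ref{lem:return} is not available. We use induction on $\ell$ instead, starting from the vertex version.

\begin{theorem}[Montejano and Neumann-Lara~\cite{MNL}]\label{thm:MNL}
Let $\ell\ge2$, and let $s$ and $t$ be distinct vertices of a directed graph. Then there are $k$ internally vertex-disjoint long $(s,t)$-paths, or there is a set of at most $3k\ell$ vertices other than $s$ and $t$ meeting all long $(s,t)$-paths.
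\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Put $h(k,1)=k$ and $h(k,\ell)=3\ell(k\ell)^{\ell+2}h(k,\ell-1)$ for $\ell\ge2$. The case $\ell=1$ is Menger's theorem. Let $\ell\ge2$, put $h'=h(k,\ell-1)$, and let $G$ have no $k$ edge-disjoint long $(s,t)$-paths. By Theorem~\ref{thm:MNL} and Lemma~\ref{lem:onevertex}, it suffices to find a hitting set of at most $\ell(k\ell)^{\ell+1}h'$ edges under the assumption that some vertex $z\notin\{s,t\}$ lies on all long $(s,t)$-paths. This assumption has the following consequence.
\begin{itemize}
\item[($\ast$)] If an $(s,z)$-path $P$ and a $(z,t)$-path $Q$ share a vertex other than $z$, then some such vertex is among both the first $\ell$ vertices of $P$ and the last $\ell$ vertices of $Q$.
\end{itemize}
Indeed, let $v$ be the first vertex of $P$ on $Q$. Following $P$ to $v$ and then $Q$ gives an $(s,t)$-path that avoids $z$, and this path must be short.

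Every long $(s,t)$-path can be written as $PQ$, where $P$ ends at $z$, $\abs{P}\ge a$, and $\abs{Q}\ge\ell-a$ for some $a\in\{1,\ldots,\ell-1\}$. Fix $a$. For $X\subseteq V(G)\setminus\{z,t\}$, let $\cF(X)$ be the set of these paths $PQ$ for which all vertices of $X$ are among the first $\ell$ vertices of $P$. Let $b_i$ be the maximum, over all such sets $X$ of size $i$, of the minimum number of edges meeting all paths in $\cF(X)$, with $b_i=0$ if there is no such set. Then $b_{\ell+1}=0$, and we claim that
\[
b_i\le h'+k\ell\,b_{i+1}\qquad\text{for }0\le i\le\ell.
\]

Let $\abs{X}=i$. Apply the induction hypothesis to the $(z,t)$-paths of length at least $\ell-a$ in $G-(X\cup\{s\})$. A hitting set for these paths meets all members of $\cF(X)$, so we may assume that we obtain $k$ edge-disjoint paths $Q_1,\ldots,Q_k$. Let $T$ be the set of vertices other than $z$ that are among the last $\ell$ vertices of some $Q_j$. Then $\abs{T}\le k\ell$, and $T$ is disjoint from $X\cup\{s\}$.

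By ($\ast$), an $(s,z)$-path in $G-T$ meets $Q_1\cup\cdots\cup Q_k$ only in $z$. So $G-T$ has no $k$ edge-disjoint $(s,z)$-paths of length at least $a$, since they would combine with $Q_1,\ldots,Q_k$ into $k$ edge-disjoint long $(s,t)$-paths. By the induction hypothesis, some set $Y$ of at most $h'$ edges meets all $(s,z)$-paths of length at least $a$ in $G-T$.

If $PQ\in\cF(X)$ avoids $Y$, then $P$ meets $T$, and so it meets some $Q_j$ in a vertex other than $z$. By ($\ast$), some $v\in T$ is among the first $\ell$ vertices of $P$. Here $v\ne t$, and $PQ\in\cF(X\cup\{v\})$. This proves the claim.

It follows that $b_0\le h'\sum_{i=0}^{\ell}(k\ell)^i\le(k\ell)^{\ell+1}h'$. Summing over $a$ gives the required bound.
\end{proof}

Since parallel edges are allowed, Theorem~\ref{thm:paths} extends to paths from a set $A$ to a disjoint set $B$ with no internal vertex in $A\cup B$. It suffices to identify the vertices of $A$ to $s$ and those of $B$ to $t$.

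\section{Discussion}\label{sec:discussion}

We have shown that long directed cycles have the edge-Erd\H{o}s-P\'osa property. The hitting set must grow at least linearly in $k\ell$. To see this for $\ell=3q-1$ with $q\ge2$, take a directed cycle of length $2q-1$ and replace each edge by $q$ parallel edges together with one path of length two. A cycle is long exactly when it uses at least $q$ of these paths. So any two long cycles share an edge, while no $q-1$ edges meet them all. Taking $k-1$ disjoint copies gives $f(k,\ell)\ge(k-1)q$.

Our upper bound is much larger, mainly because of the directed grid theorem. That theorem enters only through Lemma~\ref{lem:vertex}, so any better bound for the vertex version improves Theorem~\ref{thm:main} by the same factor.

\begin{question}
Does Theorem~\ref{thm:main} hold with $f(k,\ell)=k\ell\,(\log k\ell)^{\mathcal{O}(1)}$?
\end{question}

For paths, we did not obtain a bound that is polynomial in both parameters. The proof of Proposition~\ref{prop:rooted} gives $\mathcal{O}(k^2+k\ell^3)$ when $G-\{s,t\}$ has no long cycle, but the general bound in Theorem~\ref{thm:paths} is polynomial in $k$ only for fixed $\ell$.

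\begin{question}
Does Theorem~\ref{thm:paths} hold with a function $h$ that is polynomial in $k$ and $\ell$?
\end{question}

\end{document}
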